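\documentclass[a4paper]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{thm}{Theorem}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newenvironment{bew}{\noindent{\bf Proof.}}{\qed}
\newcommand{\Mlt}{{\rm Mlt}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}

\title{The Isotopes of Osborn Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Kinyon asked in 2005 whether every loop isotopic to an Osborn loop is again an Osborn loop.
We show that the answer is no: there is an Osborn loop of order $512$ for which seven eighths of the
principal isotopes are not Osborn loops. The Baer envelope provides a test for each single isotope, and
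the example is built to fail this test. Its nilpotency class is $3$, which is the least possible.
We also show that there is no example of odd order in this class.
\end{abstract}

\section{Introduction}

A {\em loop} is a set $Q$ with a multiplication and an identity element $1$ such that all translations
\[ L_x: y\mapsto xy,\qquad R_x: y\mapsto yx \]
are permutations of $Q$. We write $x\backslash y=L_x^{-1}(y)$ and $y/x=R_x^{-1}(y)$, and we define
the two inverses of $x$ by $x^\lambda x=1=xx^\rho$.

Put $K=\{R_x: x\in Q\}$ and $G=\langle K\rangle$, and let $H$ be the stabiliser of $1$ in $G$.
Then $K$ is a transversal to every conjugate of $H$, and the loop can be recovered from its
{\em Baer envelope} $(G,H,K)$ \cite{Baer}. Following Aschbacher \cite{Asch}, Baumeister and Stein
\cite{BS} determined the structure of the finite Bruck loops by working with this triple.

For $u,v\in Q$ the product $x\circ y=(x/v)(u\backslash y)$ defines a loop $Q_{u,v}$ on the set $Q$,
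a {\em principal isotope} of $Q$. Every loop isotopic to $Q$ is isomorphic to one of these \cite{Bruck}.
An identity is {\em universal} in $Q$ if it holds in all of them. The Moufang identities and conjugacy
closedness are universal whenever they hold. The {\em weak inverse property}
\[ \mbox{(WIP)}\qquad (xy)^\lambda x=y^\lambda \]
need not be. In studying the loops in which it is, Osborn \cite{Os} was led to an identity which can be written as
\begin{equation}\label{osborn}
x((yz)x)=(x^\lambda\backslash y)(zx).
\end{equation}
The loops satisfying (\ref{osborn}) are called {\em Osborn loops}. They include all Moufang loops and all
conjugacy closed loops, and they share much of the structure of these two classes. The following is known,
where $N$ denotes the nucleus.
\begin{itemize}
\item In an Osborn loop the left, middle and right nuclei coincide and form a normal subloop \cite{DK}.
\item If WIP is universal in $Q$, then $Q$ is an Osborn loop and $Q/N$ is Moufang \cite{Os}.
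\item If (\ref{osborn}) is universal in $Q$, then $Q/N$ has WIP (Basarab, see \cite[Section 3]{DK}).
\item The smallest Osborn loops which are neither Moufang nor conjugacy closed are two loops of order $16$,
and each of them is isomorphic to all its loop isotopes \cite{Kin}.
\end{itemize}

Kinyon \cite{Kin} asked whether every Osborn loop is {\em universal}, that is, whether all its loop
isotopes are Osborn loops. Phillips and Shcherbacov \cite{PS} count this among the most important
open problems in loop theory. Counterexamples were announced in \cite{JA} and \cite{IAS}, see
Remark~\ref{claims}. Nevertheless Dr\'apal and Kinyon, writing in 2020, record the question as
``still the outstanding open problem in the theory of Osborn loops'' \cite{DK}. We answer it.

\begin{thm}\label{main}
There is an Osborn loop $\X$ with the following properties.
\begin{itemize}
\item[(a)] $\X$ has order $512$ and is centrally nilpotent of class $3$.
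\item[(b)] $\X/N(\X)$ does not have the weak inverse property.
\item[(c)] $\X_{u,v}$ is an Osborn loop for exactly one eighth of the pairs $(u,v)$.
\end{itemize}
In particular, $\X$ is not universal.
\end{thm}

\begin{coro}\label{orders}
There is a non-universal Osborn loop of every order divisible by $512$. The proportion of Osborn loops
among the principal isotopes of a finite Osborn loop can be arbitrarily small.
\end{coro}

In \cite{BS} the transversal $K$ is a twisted subgroup, and an
automorphism $\tau$ inverting $K$ gives a second action of $G$. An Osborn loop has no such automorphism
in general. It does have a second action $\theta$ of $G$, defined on $Q/N$, and this resembles the one given by $\tau$.
Passing to an isotope amounts to keeping $G$ and $K$ and replacing $H$ by a conjugate.
The action $\theta$ decides which conjugates give Osborn loops.

\begin{thm}\label{test}
Let $Q$ be an Osborn loop with nucleus $N$, and let $u,v\in Q$.
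\begin{itemize}
\item[(a)] $Q_{u,v}\cong Q_{v^\lambda u,1}$.
\item[(b)] $Q_{u,1}$ is an Osborn loop if and only if $(zu^\rho)^\lambda z\in Nu$ for all $z\in Q$.
\item[(c)] $Q$ is universal if and only if $Q/N$ has the weak inverse property.
\end{itemize}
\end{thm}

The implication ``only if'' in (c) is the result of Basarab quoted above. The converse may be known to experts.

\begin{coro}\label{groupquot}
An Osborn loop $Q$ is universal if $Q/N$ is a Moufang loop. This applies if $Q/N$ is a group,
and so if $Q$ is centrally nilpotent of class at most $2$.
\end{coro}

\begin{rem}\label{claims}
The example in \cite{JA} is an infinite loop due to Huthnance. In the form in which we know it,
it is defined on $\ZZ\times\ZZ\times\ZZ$, the triples $(0,k,m)$ lie in the nucleus, and the quotient
by them is $\ZZ$. By Corollary~\ref{groupquot} such a loop is universal if it is an Osborn loop at all.
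We have not checked the finite examples announced in \cite{IAS}, which also precede \cite{DK}.
Nothing below depends on these papers.
\end{rem}

The same second action shows that the prime $2$ cannot be avoided in class $3$.

\begin{thm}\label{odd}
Let $Q$ be an Osborn loop such that $Q/Z_2(Q)$ is Moufang and $Z(Q)$ has no element of order $2$.
Then $Q/N$ is Moufang and $Q$ is universal. In particular, every Osborn loop of odd order and
nilpotency class at most $3$ is universal.
\end{thm}

Section~2 fixes the notation and Section~3 contains the known facts that we use.
In Section~4 we study the envelope of an Osborn loop, and in Section~5 we construct $\X$.
The theorems are proved in Section~6. No computer calculation is needed.

\section{Definitions and Notation}

Maps act on the left, so $\alpha\beta$ means that $\beta$ is applied first. The group generated by all
$L_x$ and $R_x$ is $\Mlt(Q)$. It acts on every factor loop of $Q$.

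The {\em left nucleus} of $Q$ consists of the $n$ with $(nx)y=n(xy)$ for all $x,y$. The middle and right
nuclei are defined likewise, and the {\em nucleus} $N=N(Q)$ is the intersection of the three.
The {\em centre} $Z(Q)$ consists of the elements of $N$ which commute with every element, and
$Z_2(Q)$ is the preimage of the centre of $Q/Z(Q)$. We write $Q'$ for the smallest normal subloop
whose factor loop is an abelian group.

An {\em autotopism} is a triple $(\alpha,\beta,\gamma)$ of permutations with
$\alpha(x)\beta(y)=\gamma(xy)$ for all $x,y$. The autotopisms form a group under componentwise
composition. The defining condition is equivalent to each of
\begin{equation}\label{atp1}
\gamma R_y\alpha^{-1}=R_{\beta(y)}\ \mbox{ for all }y,\qquad
\gamma L_x\beta^{-1}=L_{\alpha(x)}\ \mbox{ for all }x.
\end{equation}
Thus autotopisms correspond to the pairs $(\alpha,\gamma)$ with $\gamma K\alpha^{-1}=K$.
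From (\ref{atp1}) we get
\begin{equation}\label{atp2}
\begin{gathered}
\gamma=R_{\beta(1)}\alpha=L_{\alpha(1)}\beta,\\
\alpha R_y\alpha^{-1}=R_{\beta(1)}^{-1}R_{\beta(y)},\qquad
\beta L_x\beta^{-1}=L_{\alpha(1)}^{-1}L_{\alpha(x)}.
\end{gathered}
\end{equation}
The identity (\ref{osborn}) says that for every $x$ the triple
\[ a_x:=(L_{x^\lambda}^{-1},\,R_x,\,L_xR_x) \]
is an autotopism. Finally we set
\[ F(w,x):=L_w^{-1}R_x^{-1}L_wR_x,\qquad E_x:=L_{x^\lambda}L_x. \]

\section{Previous results}

The facts in this section belong to the basic theory of Osborn loops, see \cite{Kin,DK}.
We include the short proofs of the first two lemmas in our notation.

\begin{lemma}\label{equiv}
For a loop $Q$ the following are equivalent.
\begin{itemize}
\item[(1)] $Q$ is an Osborn loop.
\item[(2)] For every $x$ there is an autotopism of the form $(\alpha,R_x,L_xR_x)$.
\item[(3)] $x((yz)x)=\hat y(zx)$ for all $x,y,z$, where $\hat y$ is defined by $\hat yx=x(yx)$.
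\end{itemize}
\end{lemma}

\begin{bew}
In (2) we have $\alpha=R_x^{-1}L_xR_x$ by (\ref{atp2}), so (2) and (3) are equivalent.
Clearly (1) implies (2). If (2) holds, then $\alpha(x^\lambda)=1$. Hence (\ref{atp1}) gives
$L_xR_xL_{x^\lambda}=R_x$, that is $\alpha=L_{x^\lambda}^{-1}$.
\end{bew}

\begin{lemma}\label{basic}
Let $Q$ be an Osborn loop.
\begin{itemize}
\item[(1)] $R_x^{-1}L_wR_x=L_{x^\lambda}^{-1}L_{x^\lambda w}$ and
$L_x^{-1}R_wL_x=R_{x^\rho}^{-1}R_{wx^\rho}$.
\item[(2)] $F(w,x)=L_w^{-1}L_{x^\lambda}^{-1}L_{x^\lambda w}=R_{xw^\rho}^{-1}R_{w^\rho}R_x$.
\item[(3)] $E_x=(R_{x^\rho}R_x)^{-1}$ is an automorphism, $E_x(x)=x^{\lambda\lambda}$ and
$E_{x^\lambda}=E_{x^\rho}=E_x$.
\item[(4)] $Q$ is Moufang if and only if $E_x=1$ for all $x$.
\end{itemize}
\end{lemma}

\begin{bew}
Applying (\ref{atp2}) to $a_x^{-1}$ and to $a_{x^\rho}$ gives (1), and (2) follows from (1).

With $w=x$ in (2) we get $E_x^{-1}=R_{x^\rho}R_x$. So the first two components of $a_{x^\rho}a_x$ equal
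$E_x^{-1}$. They fix $1$, so by (\ref{atp2}) the third component is $E_x^{-1}$ too, and $E_x$ is an
automorphism. As $E_x(x^\rho)=x^\lambda$, we have $E_x(x)=x^{\lambda\lambda}$ and
$E_xL_{x^\rho}E_x^{-1}=L_{x^\lambda}=E_xL_x^{-1}$. Hence $E_{x^\rho}=L_xL_{x^\rho}=E_x$, which proves (3).

If all $E_x$ are trivial, then (\ref{osborn}) is the Moufang identity $x((yz)x)=(xy)(zx)$.
The converse holds as Moufang loops have the inverse property.
\end{bew}

\begin{lemma}\label{nucleus} {\rm\cite{DK}}
In an Osborn loop the left, middle and right nuclei are equal, and the nucleus is a normal subloop.
\end{lemma}

\section{Envelopes of Osborn loops}

Throughout this section $Q$ is an Osborn loop with nucleus $N$ and Baer envelope $(G,H,K)$.

\subsection{A second action of the enveloping group}

\begin{lemma}\label{theta}
There is a homomorphism $\theta:G\to\Mlt(Q/N)$ such that $\theta(R_x)$ is induced by $L_{x^\lambda}^{-1}$.
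For $g\in G$ and $u,w\in Q$, there is an autotopism $(\alpha,g,\gamma)$ with $\alpha(u)=w$ if and only if
$\theta(g)$ maps $Nu$ to $Nw$.
\end{lemma}

\begin{bew}
Write $g$ as a word in the $R_x$. The same word in the $a_x$ is an autotopism $(\alpha_0,g,\gamma_0)$ with
$\alpha_0\in\Mlt(Q)$. By (\ref{atp2}) and \ref{nucleus}, the autotopisms with trivial second component are
the triples $(L_n,1,L_n)$ with $n\in N$. So the possible first components belonging to $g$ are exactly the
maps $L_n\alpha_0$. They all induce the same permutation $\theta(g)$ of $Q/N$, and their values at $u$
fill the coset $N\alpha_0(u)$.
\end{bew}

The isotope $Q_{u,1}$ has product $x\circ y=x(u\backslash y)$ and identity element $u$. Its right translation
by $uz$ is $R_z$, and its left translation by $uz$ is $L_{uz}L_u^{-1}$. Thus its Baer envelope is $(G,G_u,K)$,
where $G_u$ is the stabiliser of $u$. By \ref{basic}(1) the element
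\[ g_{u,z}:=L_u^{-1}R_zL_u=R_{u^\rho}^{-1}R_{zu^\rho} \]
lies in $G$.

\begin{lemma}\label{conjugate}
$Q_{u,1}$ is an Osborn loop if and only if $\theta(g_{u,z})$ maps $Nu$ to $N(uz)$ for all $z\in Q$.
\end{lemma}

\begin{bew}
Put $\gamma_z=L_{uz}L_u^{-1}R_z$. By \ref{equiv}, the loop $Q_{u,1}$ is Osborn if and only if for every $z$
it has an autotopism $(\alpha,R_z,\gamma_z)$. This condition reads
\[ \alpha(x)\cdot(u\backslash R_z(y))=\gamma_z(x(u\backslash y)). \]
Substituting $y=uw$, we see that it says that $(\alpha,g_{u,z},\gamma_z)$ is an autotopism of $Q$.

In any autotopism $(\alpha,g_{u,z},\gamma)$ of $Q$ we have, by (\ref{atp1}),
\[ \gamma=L_{\alpha(u)}\,g_{u,z}\,L_u^{-1}=L_{\alpha(u)}L_u^{-1}R_z. \]
So $\gamma=\gamma_z$ if and only if $\alpha(u)=uz$. Now apply \ref{theta}.
\end{bew}

\subsection{Preparations for Theorem~\ref{odd}}

Put $Z=Z(Q)$ and $Z_2=Z_2(Q)$. If one of $x,y,z$ lies in $Z_2$, then $(xy)z=(x(yz))\cdot A(x,y,z)$
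for some $A(x,y,z)\in Z$. We write the values of $A$ additively.

\begin{lemma}\label{assoc}
Let $m\in Z_2$ and $a,b\in Q$.
\begin{itemize}
\item[(1)] $A(m,a,b)=A(b,m,a)=A(a,b,m)$, and this is a homomorphism $Q\to Z$ in each of $a$ and $b$.
\item[(2)] If $m\in Z_2\cap Q'$, then $A(m^2,a,b)=2A(m,a,b)$.
\end{itemize}
\end{lemma}

\begin{bew}
Let one of $w,z,x$ lie in $Z_2$ and put $F=F(w,x)$. By definition $w(zx)=(wF(z))x$, so
$F(z)=z\cdot A(w,z,x)^{-1}$. By \ref{basic}(2) also $(x^\lambda w)z=x^\lambda(wF(z))$. Hence
\begin{equation}\label{shift}
A(x^\lambda,w,z)=-A(w,z,x).
\end{equation}

Suppose that $w$ or $x$ lies in $Z_2$. The autotopism $a_{xw^\rho}^{-1}a_{w^\rho}a_x$ has second
component $F$, which fixes $1$. So it equals $(L_cF,F,L_cF)$ for some $c$. Its first component
$L_{(xw^\rho)^\lambda}L_w^{-1}L_{x^\lambda}^{-1}$ is trivial on $Q/Z$. Therefore $c\in Z$ and $F$ is an
automorphism. Thus $A(m,\cdot,x)$ and $A(w,\cdot,m)$ are homomorphisms. By (\ref{shift}),
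\[ A(w,m,x)=-A(x^\lambda,w,m)=-A(m,x,w^\rho). \]
So $A(w,m,x)$ is a homomorphism in $w$ and in $x$, and (1) follows from the same two equations.

Let $m\in Z_2\cap Q'$. By (1) we have $A(m,m,\cdot)=0$ and $A(m,ma,b)=A(m,a,b)$. Therefore
\[ (m^2a)b=(m(ma))b=m((ma)b)\cdot A(m,a,b)=(m^2(ab))\cdot A(m,a,b)^2, \]
which is (2).
\end{bew}

The next lemma rests on the fact that a conjugate of $E_x$ can be written both in the left and in the right
translations.

\begin{lemma}\label{square}
Assume that $Q/Z_2$ is Moufang. Let $x,y\in Q$ and define $n$ by $E_x(y)=ny$. Then $n\in Z_2\cap Q'$,
and there is an autotopism $(R_n,\beta,R_{n^2}R_n)$.
\end{lemma}

\begin{bew}
The map $E_x$ is trivial on $Q/Z_2$ and on $Q/Q'$, so $n\in Z_2\cap Q'$. Put $u=y^\lambda$.
By \ref{basic}(1),
\begin{equation}\label{word}
R_y^{-1}E_xR_y=L_u^{-1}L_{ux^\lambda}L_u^{-1}L_{ux}.
\end{equation}
This is the first component of the autotopism $b=a_y\,a_{(ux^\lambda)^\rho}^{-1}\,a_y\,a_{(ux)^\rho}^{-1}$.
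The second component of $b$ maps $1$ to
\[ p=\big(((ux)y)/(ux^\lambda)^\rho\big)\,y. \]

We calculate $p$ in $Q/Z$, where we write $z+c$ for the product of $z$ with a central element $c$.
In $Q/Z$ we have $E_x(z)=z+\nu(x,z)$ with $\nu(x,z)$ central. By \ref{basic}(3), the map $\nu(x,\cdot)$
is a homomorphism and equals $\nu(x^\lambda,\cdot)$. It vanishes on central elements.
By \ref{basic}(1) and (3), $R_y=L_u^{-1}R_u^{-1}L_u=E_u^{-1}R_u^{-1}$. So $R_yL_u=E_u^{-1}L_uR_y$, that is
\begin{equation}\label{move}
(uz)y=u(zy)-\nu(u,z).
\end{equation}
Apply (\ref{word}) to $(ux)^\rho$. The left side gives $(ux)^\rho-\nu(x,x)-2\nu(x,u)$. The right side gives
$u\backslash((ux^\lambda)y)$, which is $x^\lambda y+\nu(u,x)$ by (\ref{move}). Hence
\[ (ux)^\rho=x^\lambda y+\nu(u,x)+\nu(x,x)+2\nu(x,u). \]
Replacing $x$ by $x^\lambda$ and using $x^{\lambda\lambda}=x+\nu(x,x)$, we obtain
\[ (ux^\lambda)^\rho=xy-\nu(u,x)+2\nu(x,u). \]
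Together with (\ref{move}) this gives $p=(u-2\nu(x,u))y=2\nu(x,y)$. Thus $p\in Zn^2$.

Now let $b'=b\cdot(E_x,E_x,E_x)^{-1}$. By \ref{basic}(1) its first component is
\[ R_y^{-1}E_xR_yE_x^{-1}=R_y^{-1}R_{ny}=L_u^{-1}R_nL_u, \]
and its second component maps $1$ to $p$. By (\ref{atp2}) the second component acts on $Q/Z$ as
multiplication by the central element $Zn^2$. So $a_y^{-1}b'a_y$ has first component $R_n$, and its second
component maps $1$ into $Zn^2$. After multiplying by $(1,R_c,R_c)$ for a suitable $c\in Z$, it maps $1$ to $n^2$.
The third component is then $R_{n^2}R_n$ by (\ref{atp2}).
\end{bew}

\section{An Osborn loop of order $512$}

By Lemma~\ref{conjugate} we need an Osborn loop in which a failure of WIP is not absorbed by the nucleus.
Like the loops of order $16$ in \cite{Kin}, our loop is a central extension of a nonassociative loop of
class $2$. In that quotient WIP will fail by the term $y^2z+yz^2$. This term vanishes over $\FF_2$,
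so we work over a larger ring.

\subsection{The construction}

Let $S=\FF_2[s,t]/(s^2,t^2)$, and let $\varepsilon(r)$ be the coefficient of $st$ in $r\in S$.
The bilinear form $\varepsilon(rr')$ on $S$ is nondegenerate. The set $S\times S$ is an abelian group under
\[ (x,\xi)+(y,\eta)=(x+y,\ \xi+\eta+xy), \]
the additive group of Witt vectors of length $2$. The negative of $(x,\xi)$ is $(x,\xi^*)$, where
$\xi^*=\xi+x^2$. Note that $(\xi+\eta+xy)^*=\xi^*+\eta^*+xy$.

Let $\Gamma$ be the set of the $16$ pairs $(x,\xi)$ with
\[ x=i+js+kt,\qquad \xi=m+(i+1)j\,s+ik\,t+jk\,st,\qquad i,j,k,m\in\FF_2. \]
For such an $x$ we put $\bar x=i$ and $q(x)=jk$. Thus $x^2=\bar x$. We also put
$B(x,y)=\varepsilon(xy)$. On the span of $1,s,t$ this form is alternating, and
$q(x+y)=q(x)+q(y)+B(x,y)$. The symbols $\dot x,\dot y,\dot z$ always denote elements
$(x,\xi),(y,\eta),(z,\zeta)$ of $\Gamma$.

\begin{lemma}\label{gamma}
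$\Gamma$ is a subgroup of $S\times S$. For $\dot x,\dot y,\dot z\in\Gamma$ we have
\begin{itemize}
\item[(1)] $\varepsilon(xyz)=\bar xB(y,z)+\bar yB(x,z)+\bar zB(x,y)$,
\item[(2)] $\varepsilon(x\eta+y\xi)=\bar xq(y)+\bar yq(x)+(\bar x+\bar y+1)B(x,y)$.
\end{itemize}
\end{lemma}

\begin{bew}
Let $y=i'+j's+k't$. Then $B(x,y)=jk'+kj'$. The coefficients of $s$, $t$ and $st$ in $\xi+\eta+xy$ are
\[ (i+i'+1)(j+j'),\qquad (i+i')(k+k'),\qquad (j+j')(k+k'). \]
So $\Gamma$ is a subgroup. Expanding $xyz$ gives (1). Finally
$\varepsilon(x\eta)=\bar xq(y)+\bar yB(x,y)+kj'$, and adding the same expression with $\dot x$ and $\dot y$
interchanged gives (2).
\end{bew}

Define
\[ h(x,y)=\bar x\bar y\,(B(x,y)+q(y))+q(x)\bar y,\qquad f(\dot x,\dot y)=\varepsilon(x\xi\eta)+h(x,y). \]
Let $\X=\FF_2\times S\times\Gamma$ with the product
\begin{equation}\label{product}
[a,u,\dot x]\,[b,v,\dot y]=
\big[\,a+b+\varepsilon(xyu+\xi^*v)+f(\dot x,\dot y),\ \ u+v+\xi y,\ \ \dot x+\dot y\,\big].
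\end{equation}
Each coordinate of the product is the sum of the corresponding coordinates of the factors and a function of
the later coordinates. So all translations are bijective. The element $[0,0,0]$ is an identity, and
$\X$ is a loop of order $2\cdot16\cdot16=512$.

The elements $[a,0,0]$ are central. Let $\overline\X=S\times\Gamma$ be the quotient by them.
In $\overline\X$ the elements $[u,0]$ are central, with quotient $\Gamma$. Hence $\X$ is centrally nilpotent
of class at most $3$.

\subsection{The Osborn identity}

For a function $e$ from $\Gamma\times\Gamma$ to an elementary abelian $2$-group we put
\begin{align*}
\partial e(\dot x,\dot y,\dot z)&=e(\dot x,\dot y)+e(\dot x+\dot y,\dot z)+e(\dot y,\dot z)+e(\dot x,\dot y+\dot z),\\
\Omega e(\dot x,\dot y,\dot z)&=\partial e(\dot x,\dot y,\dot z+\dot x)+\partial e(\dot x,\dot y,\dot x)
+\partial e(\dot y,\dot z,\dot x).
\end{align*}
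Four of the twelve terms of $\Omega e$ cancel, which leaves
\begin{equation}\label{eight}
\begin{split}
\Omega e={}&e(\dot y,\dot z)+e(\dot y+\dot z,\dot x)+e(\dot x,\dot x+\dot y+\dot z)+e(\dot y,\dot x)\\
&+e(\dot x,\dot x+\dot y)+e(\dot x+\dot y,\dot x)+e(\dot z,\dot x)+e(\dot x+\dot y,\dot x+\dot z).
\end{split}
\end{equation}

\begin{lemma}\label{cochain}
$\Omega f=\varepsilon(P)$, where
\[ P=z\xi^*\eta^*+x\eta^*\zeta+x^2y\zeta+xyz\eta+xz^2\eta. \]
\end{lemma}

\begin{bew}
First let $e(\dot x,\dot y)=x\xi\eta\in S$. Then
\[ \partial e(\dot x,\dot y,\dot z)=(x\eta+y\xi+x^2y+xy^2)\zeta+xyz\xi. \]
The second coordinate of $\dot z+\dot x$ is $\zeta+\xi+xz$. Hence
\begin{align*}
\Omega e={}&(x\eta+y\xi+x^2y+xy^2)(\zeta+xz)+xyz\xi+(y\zeta+z\eta+y^2z+yz^2)\xi+xyz\eta\\
={}&x\eta\zeta+x^2y\zeta+xy^2\zeta+x^2z\eta+x^3yz+x^2y^2z+z\xi\eta+y^2z\xi+yz^2\xi+xyz\eta.
\end{align*}
On the other hand
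\[ P=z\xi\eta+y^2z\xi+x^2z\eta+x^2y^2z+x\eta\zeta+xy^2\zeta+x^2y\zeta+xyz\eta+xz^2\eta. \]
So $P+\Omega e=x^3yz+z^2(x\eta+y\xi)=\bar x\,xyz+\bar z(x\eta+y\xi)$. By \ref{gamma},
\begin{equation}\label{rest}
\begin{split}
\varepsilon(P+\Omega e)={}&\bar xB(y,z)+\bar x\bar yB(x,z)+(\bar y+1)\bar zB(x,y)\\
&+\bar x\bar zq(y)+\bar y\bar zq(x).
\end{split}
\end{equation}

It remains to show that this is $\Omega h$. The three summands $\bar x\bar yB(x,y)$, $\bar x\bar yq(y)$ and
$q(x)\bar y$ of $h$ contribute to $\partial h$, in this order,
\begin{gather*}
\bar z(\bar xB(y,z)+\bar yB(x,z))+\bar x(\bar yB(x,z)+\bar zB(x,y)),\\
\bar x\big(\bar yq(z)+\bar zq(y)+(\bar y+\bar z)B(y,z)\big),\qquad \bar zB(x,y).
\end{gather*}
Therefore
\[ \partial h(x,y,z)=\bar x\bar y\big(q(z)+B(x,z)+B(y,z)\big)+\bar x\bar zq(y)+\bar y\bar zB(x,z)
+(\bar x+1)\bar zB(x,y). \]
Only the terms $\bar x\bar yq(z)$ and $\bar y\bar zB(x,z)$ are not additive in $z$. At the pair $(z,x)$ each
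of them deviates from additivity by $\bar x\bar yB(x,z)$. Thus
$\partial h(x,y,z+x)+\partial h(x,y,x)=\partial h(x,y,z)$, and $\Omega h=\partial h(x,y,z)+\partial h(y,z,x)$. Here
\[ \partial h(y,z,x)=\bar y\bar z\big(q(x)+B(x,y)+B(x,z)\big)+\bar x\bar yq(z)+\bar x\bar zB(x,y)
+(\bar y+1)\bar xB(y,z). \]
The sum of the last two displayed expressions is the right side of (\ref{rest}).
\end{bew}

\begin{lemma}\label{isosborn}
$\X$ is an Osborn loop.
\end{lemma}

\begin{bew}
We verify \ref{equiv}(3) for $\bx=[a,u,\dot x]$, $\by=[b,v,\dot y]$ and $\bz=[c,w,\dot z]$.
The element $\hat\by$ has third coordinate $\dot x+\dot y$, so the third coordinates of the two sides agree.
We have the following second coordinates:
\[
\begin{array}{ll}
\by\bz:\ v+w+\eta z,\quad & (\by\bz)\bx:\ u+v+w+\eta z+(\eta+\zeta+yz)x,\\[2pt]
\by\bx:\ u+v+\eta x, & \bz\bx:\ u+w+\zeta x.
\end{array}
\]
The equation $\hat\by\bx=\bx(\by\bx)$ shows that the second coordinate of $\hat\by$ is $\hat v=u+v+\xi^*y$.
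It follows that both $\bx((\by\bz)\bx)$ and $\hat\by(\bz\bx)$ have second coordinate
\[ v+w+\xi(x+y+z)+\eta(x+z)+\zeta x+xyz. \]

Put $\varphi(\bx,\by)=xyu+\xi^*v$. In the first coordinate $a,b,c$ cancel from the comparison.
So the first coordinates agree if and only if the sum of $\varepsilon\varphi+f$ over the eight pairs listed
below is zero. The values of $\varphi$ are
\begin{align*}
\varphi(\by,\bz)&=yzv+\eta^*w,\\
\varphi(\by\bz,\bx)&=(y+z)x(v+w+\eta z)+(\eta^*+\zeta^*+yz)u,\\
\varphi(\bx,(\by\bz)\bx)&=x(x+y+z)u+\xi^*\big(u+v+w+\eta z+(\eta+\zeta+yz)x\big),\\
\varphi(\by,\bx)&=xyv+\eta^*u,\\
\varphi(\bx,\by\bx)&=x(x+y)u+\xi^*(u+v+\eta x),\\
\varphi(\hat\by,\bx)&=(x+y)x\hat v+(\xi^*+\eta^*+xy)u,\\
\varphi(\bz,\bx)&=xzw+\zeta^*u,\\
\varphi(\hat\by,\bz\bx)&=(x+y)(x+z)\hat v+(\xi^*+\eta^*+xy)(u+w+\zeta x).
\end{align*}
We add lines $3$ and $5$, then lines $6$ and $8$, and then the other four lines. This gives
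\begin{gather*}
xzu+\xi^*(w+\eta z+\zeta x+xyz),\\
(x+y)z(u+v+\xi^*y)+(\xi^*+\eta^*+xy)(w+\zeta x),\\
yzu+(x+y)zv+(\eta^*+xy)w+(y+z)xz\eta.
\end{gather*}
In the total, $u$, $v$ and $w$ cancel, and what remains is $P$. By (\ref{eight}) the sum of $f$ over the
same eight pairs is $\Omega f$. So the first coordinates agree by \ref{cochain}.
\end{bew}

\subsection{The weak inverse property}

\begin{lemma}\label{defect}
\begin{itemize}
\item[(1)] $[a,d,0]$ lies in $N(\X)$ if and only if $d=0$.
\item[(2)] Let $\by=[b,v,\dot y]$ and $\bz=[c,w,\dot z]$. Then
$(\bz\by)^\lambda\bz=[a,\ y^2z+yz^2,\ 0]\,\by^\lambda$ for some $a\in\FF_2$.
\end{itemize}
\end{lemma}

\begin{bew}
Left multiplication by $\mathbf d=[a,d,0]$ adds $a$ and $d$ to the first two coordinates. So by
(\ref{product}) the elements $(\mathbf d\by)\bz$ and $\mathbf d(\by\bz)$ differ by $\varepsilon(yzd)$ in the first
coordinate. The products $yz$ include $1,s,t,st$. Hence $\mathbf d\notin N(\X)$ if $d\neq0$.
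If $d=0$, then $\mathbf d$ is central. This proves (1).

It suffices to check (2) in $\overline\X$. There $\by^\lambda=[v+\eta^*y,-\dot y]$.
With $\sigma=\eta^*+\zeta^*+yz$ we have
\[ (\bz\by)^\lambda=[\,v+w+\zeta y+\sigma(y+z),\ -\dot y-\dot z\,],\qquad
(\bz\by)^\lambda\bz=[\,v+(\zeta+\sigma)y,\ -\dot y\,]. \]
As $(\zeta+\sigma)y=\eta^*y+yz^2+y^2z$, the claim follows.
\end{bew}

\section{The isotopes of Osborn loops}

We now prove the results stated in the introduction.
\bigskip

\noindent{\bf Proof of Theorem~\ref{test}.}
Let $(\alpha,\beta,\gamma)$ be an autotopism. Then $\alpha(x/v)=\gamma(x)/\beta(v)$ and
$\beta(u\backslash y)=\alpha(u)\backslash\gamma(y)$. So $\gamma$ is an isomorphism from $Q_{u,v}$ onto
$Q_{\alpha(u),\beta(v)}$. Taking $a_v^{-1}$ gives (a).

By \ref{theta}, the permutation $\theta(g_{u,z})$ is induced by $L_uL_{(zu^\rho)^\lambda}^{-1}$.
So the condition in \ref{conjugate} says that $u\cdot((zu^\rho)^\lambda\backslash u)=uz$ in $Q/N$.
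This is equivalent to $(zu^\rho)^\lambda z=u$ in $Q/N$, which proves (b).
Statement (c) follows from (a) and (b) by writing $u=y^\lambda$.
\qed

\noindent{\bf Proof of Corollary~\ref{groupquot}.}
Moufang loops have WIP, so Theorem~\ref{test}(c) applies. If $Q$ has class at most $2$, then $Q/N$ is a
homomorphic image of the abelian group $Q/Z(Q)$.
\qed

\noindent{\bf Proof of Theorem~\ref{main}.}
By \ref{isosborn}, $\X$ is an Osborn loop of order $512$. Let $\by=[b,v,\dot y]$ and $\bu=\by^\lambda$.
By Theorem~\ref{test}(b) and \ref{defect}, the isotope $\X_{\bu,1}$ is Osborn if and only if
\[ \bar yz+\bar zy=0\quad\mbox{for all }\dot z\in\Gamma. \]
This holds if $y=0$. If $\bar y=1$, it fails for $z=s$. If $\bar y=0$ and $y\neq0$, it fails for $z=1$.
So $\X_{\bu,1}$ is Osborn exactly when $y=0$, which is the case for one eighth of the elements $\bu$.
Now (c) follows from Theorem~\ref{test}(a), and (b) follows from Theorem~\ref{test}(c).
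We have seen that the class of $\X$ is at most $3$. It is exactly $3$ by Corollary~\ref{groupquot}.
\qed

\begin{rem}
The failure can be checked directly from (\ref{product}). Let $\bu=[0,0,(s,s)]$, and in $\X_{\bu,1}$ take
\[ \bx=[0,s,(1+s,0)],\qquad \by=[0,0,(1,0)],\qquad \bz=[0,st,(s+t,s+st)]. \]
Then $\hat\by=[0,1+s,(0,1)]$. The two sides of \ref{equiv}(3), calculated in $\X_{\bu,1}$, are
\[ [1,\ s+t+st,\ (1+t,1+t)]\quad\mbox{and}\quad[0,\ s+t+st,\ (1+t,1+t)]. \]
\end{rem}

\noindent{\bf Proof of Corollary~\ref{orders}.}
The principal isotopes of a direct product are the direct products of principal isotopes of the factors.
A direct product is Osborn if and only if its factors are. So $\X\times\ZZ/r\ZZ$ is a non-universal Osborn
loop of order $512r$. For the direct power $\X^r$, the proportion in question is $8^{-r}$.
\qed

\noindent{\bf Proof of Theorem~\ref{odd}.}
Let $x,y\in Q$, and let $n$ and $\beta$ be as in \ref{square}. Then for all $a,b\in Q$,
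\[ (an)\beta(b)=((ab)n)n^2,\qquad n\beta(b)=(bn)n^2. \]
The elements $\beta(b)$, $bn$ and $b$ are congruent modulo $Q'$. By \ref{assoc}(1) they may replace each other
in an associator which has another entry in $Z_2(Q)$. Hence
\begin{align*}
(an)\beta(b)&=\big(a((bn)n^2)\big)\cdot A(a,n,b),\\
((ab)n)n^2&=\big(a((bn)n^2)\big)\cdot A(a,b,n)\,A(a,b,n^2).
\end{align*}
By \ref{assoc} this gives $A(n,b,a)=3A(n,a,b)$. Interchanging $a$ and $b$, we obtain $8A(n,a,b)=0$.
As $Z(Q)$ has no element of order $2$, it follows that $A(n,a,b)=0$. So $n\in N$ by \ref{nucleus}.

Thus every $E_x$ is trivial on $Q/N$. By \ref{basic}(4) the loop $Q/N$ is Moufang, and $Q$ is universal by
Corollary~\ref{groupquot}. If $Q$ has odd order and class at most $3$, then $Q/Z_2(Q)$ is an abelian group
and $|Z(Q)|$ is odd, so the hypotheses hold.
\qed

\subsection{Open questions}

\begin{itemize}
\item Is every Osborn loop of odd order universal? Theorem~\ref{odd} settles this only when $Q/Z_2(Q)$ is Moufang.
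\item What is the least order of a non-universal Osborn loop? We do not claim that it is $512$.
\item The loop $\X$ needs at least three generators, since $\Gamma$ does. Is every Osborn loop with two generators universal?
\end{itemize}

\end{document}
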